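\documentclass[a4paper, reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\D}{\mathsf{D}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}
\newcommand{\iso}{\xrightarrow{\sim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spec}{Spec}
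\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\coh}{\mathsf{coh}}

\begin{document}

\title{Serre stable representations as points of a frame bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan and Lerner showed that a Fano or anti-Fano smoothly weighted projective variety with a tilting bundle is the moduli stack of Serre stable representations of the endomorphism algebra. We give a short proof of this theorem, including its variant for weighted projective lines. The proof takes place on the frame bundle of the canonical sheaf, which is a scheme. There, a single rank count shows that a Serre stable family comes from the graph of a morphism. Neither a moduli stack of sheaves nor a flatness criterion is needed.
\end{abstract}
\maketitle

All schemes, stacks and algebras are defined over a field $k$, which is algebraically closed and has characteristic zero.

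\section{Introduction}\label{sec:intro}

A tilting bundle $\calt$ on a projective stack $\Y$ turns points of $\Y$ into modules over $A=\End_{\Y}\calt$, and one would like to recover $\Y$ as a moduli space of these modules. For varieties, quiver GIT often achieves this \cite{BP}, \cite{Ka}. For stacks, the modules must be given extra structure, since their automorphism groups are connected while the inertia groups of $\Y$ are finite. Chan and Lerner \cite{CL} equip a module $M$ with an isomorphism $\theta\colon\nu_dM\iso M$, taken up to scalar, where $\nu_d$ is the Serre functor shifted by $d=\dim\Y$. This gives the \emph{Serre stable moduli stack} $\X^S$. Our purpose is to give a simple proof of their main theorem \cite[Theorems~1.1 and~10.6]{CL}.

\begin{thm}[Chan--Lerner; Theorem~\ref{thm:main} below]\label{thm:intro}
Let $\calt$ be a basic tilting bundle on a smoothly weighted projective variety $\Y$, and let $\vec d$ list the ranks of its indecomposable summands. Assume that either
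\begin{enumerate}
\item[(a)] $\Y$ is Fano or anti-Fano, or
\item[(b)] $\Y$ is a weighted projective line and $\vec d$ is minimal Coxeter stable.
\end{enumerate}
Then $\Y$ is isomorphic to the Serre stable moduli stack $\X^S$ of $A$-modules of dimension vector $\vec d$, with universal representation $\calt^\vee$.
\end{thm}

The idea is to classify the pairs $(M,\theta)$ first, and only afterwards allow $\theta$ to be rescaled. Let $p\colon P\to\Y$ be the frame bundle of the canonical sheaf $\omega$. It is a scheme, and a sheaf $\cale$ on $\Y$ with an isomorphism $\omega\otimes\cale\iso\cale$ is the same thing as a sheaf on $P$. So if $(M,\theta)$ is a family over a ring $R$, the cohomology sheaves of $M\Lot_A\calt$ come from sheaves $\calg^i$ on $P_R$. Either hypothesis makes their supports finite over $R$. Locally on $\spec R$, every vector bundle is trivial on such a support, and this gives
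\begin{equation}\label{eq:idea}
H^i(M)\simeq\Gamma(\calg^i)^{\oplus r},\qquad r=\rk\calt .
\end{equation}
But $M$ is locally free of rank $r$ and sits in degree $0$. Hence only $\calg^0$ survives and its sections have rank one, so it is a line bundle on the graph of an $R$-point of $P$. Rescaling $\theta$ is the action of $\Gm$ on $P$, and therefore $\X^S\simeq[P/\Gm]=\Y$.

The proof in \cite{CL} has two stages. The first identifies $\Y$ with a moduli stack of Serre stable skyscraper sheaves, by computing the canonical bimodule of a skew group ring and building an \'etale cyclic cover from each family \cite[Sections~7 and~9]{CL}. The second shows that a family of modules gives a family of skyscraper sheaves. It uses a depth argument on the fibres, followed by a hypertor spectral sequence and the local criterion for flatness \cite[Section~10]{CL}. Abdelgadir and Chan \cite{AC} extend the theory to much more general stacks, replacing $\omega$ by line bundles whose direct sum is faithful. They too set up and solve a moduli problem for skyscraper sheaves, and then transfer it to $A$. The simplification here comes from passing to $P$ at the outset, before knowing that $M\Lot_A\calt$ is a sheaf, that it is flat, or that it has the invariants of a point. All three facts are then read off from (\ref{eq:idea}), and the intermediate moduli problem disappears.

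Several ingredients are borrowed. The importance of faithfulness, which says exactly that the frame bundle has trivial stabilisers, was recognised in \cite{AC}, and presenting a stack by a frame bundle is standard \cite{EHKV}. Triviality on a finite support is used in \cite[Section~3]{AC} for bundles from the coarse space. Deducing finite support from ampleness goes back to Bondal and Orlov \cite{BO}. Treating $\theta$ as part of a module structure is modelled on Ringel's description of modules over preprojective algebras \cite{R}. From \cite{CL} we take the Serre stability of $\calt^\vee$, the use of minimality in case~(b), and the classical way of recognising a graph. We prove each of these where it is needed, and assume no result of \cite{CL} or \cite{AC}.

Section~\ref{sec:review} recalls the definitions, and Section~\ref{sec:tilting} extends the tilting equivalence to families. In Section~\ref{sec:frame} we introduce the frame bundle. The rank count and the proof of the theorem occupy Section~\ref{sec:main}.

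\vspace{3mm}
\noindent\textbf{Conventions} The letter $R$ always denotes a commutative noetherian $k$-algebra, and stacks are tested on the schemes $\spec R$. A subscript $R$ denotes base change; we omit it from sheaves and morphisms. Modules are right modules unless stated otherwise. We write $\D^b$ for the bounded derived category of coherent sheaves or finitely generated modules, and $D=\Hom_k(-,k)$.

\section{Review of Serre stable moduli}\label{sec:review}

In this section, we fix notation and put the moduli problem of \cite{CL} in the form in which we will solve it.

\subsection{Weighted varieties and tilting bundles}

A \emph{smoothly weighted projective variety} is a stack $\Y$ with a morphism $\pi\colon\Y\to Y$ to a projective variety, such that $Y$ is covered by affine open sets $U$ with
\begin{equation}\label{eq:chart}
\pi^{-1}(U)=[\tilde U/\mu_n],\qquad \tilde U=\{z^n=f\}\subset U\times\mathbb{A}^1\ \text{ smooth}.
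\end{equation}
Here $n\geq1$ and $f\in\calo(U)$ depend on $U$, and $\mu_n$ scales $z$. This is the definition in \cite[Section~9]{CL}, with $U$ shrunk until the eigensheaf generating the cover is trivial. The stack $\Y$ is smooth and proper with finite diagonal, and $Y$ is smooth because $\tilde U\to U$ is faithfully flat. The functor $\pi_*$ is locally given by taking invariants, so it is exact and preserves coherence, over any $R$.

Put $d=\dim\Y$ and $\omega=\omega_{\Y}$. To say that $\Y$ is \emph{Fano or anti-Fano} means that $\omega^e\simeq\pi^*\calh$ for some non-zero integer $e$ and some ample line bundle $\calh$ on $Y$. If $Y=\mathbb{P}^1$, then $\Y$ is a \emph{weighted projective line}, and $\coh\Y$ is hereditary \cite{GL}.

A \emph{tilting bundle} is a vector bundle without higher self-extensions which generates $\D^b(\Y)$ as a thick subcategory. We fix a tilting bundle $\calt=\bigoplus_v\calt_v$ which is \emph{basic}, meaning that its indecomposable summands $\calt_v$ are pairwise non-isomorphic. Put
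\[
A=\End_{\Y}\calt,\qquad \calu=\calt^\vee,\qquad d_v=\rk\calt_v,\qquad \vec d=(d_v),\qquad r=\textstyle\sum_v d_v,
\]
and let $e_v\in A$ be the projection onto $\calt_v$. The algebra $A$ acts on the left of $\calt$ and on the right of $\calu$. Like \cite{CL}, we start from the following standard facts.
\begin{enumerate}
\item[(i)] The tilting theorem: $A$ has finite global dimension, and $-\Lot_A\calt\colon\D^b(A)\to\D^b(\Y)$ is an equivalence.
\item[(ii)] Serre duality: the Serre functors of $\D^b(\Y)$ and $\D^b(A)$ are $\omega\otimes-[d]$ and $-\Lot_ADA$ \cite{N}, \cite{Hap}. A $k$-linear equivalence commutes with Serre functors, up to natural isomorphism \cite[Lemma~1.30]{Huy}.
\end{enumerate}
Since $k$ is algebraically closed, (i) implies that the bimodules $A$ and $DA$ have finite resolutions by finite sums of the bimodules $Ae_v\otimes_ke_wA$. We use these to compute derived tensor products over $A$, which therefore commute with $\RG$ and with derived base change.

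Put $\nu_d=-\Lot_ADA[-d]$. A dimension vector is \emph{Coxeter stable} if it is fixed by the action of $\nu_d$ on $K_0(A)$. We call $\vec d$ \emph{minimal Coxeter stable} if the Coxeter stable vectors $\vec c$ with $0\leq\vec c\leq\vec d$ are exactly $0$ and $\vec d$.

\subsection{Serre pairs}\label{subsec:pairs}

A \emph{family} over $R$ will mean a finitely generated $R\otimes_kA$-module $M$ such that each $Me_v$ is projective of rank $d_v$ over $R$. The rigidified moduli stack $\X$ is the stackification of the category of families, with isomorphisms taken modulo $R^\times$. (In \cite[Section~2.3]{CL}, isomorphisms may also be twisted by a line bundle on the base. The stackification is the same, since line bundles are locally trivial.) Let $\X^0\subseteq\X$ be the substack on which the complex $\nu_dM$ is again a family. By definition, $\X^S$ is the fixed point stack $\X\times_{\X\times\X}\X^0$, formed from the diagonal of $\X$ and the graph of $\nu_d\colon\X^0\to\X$.

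\begin{defn}
A \emph{Serre pair} over $R$ is a family $M$ together with an isomorphism $\theta\colon\nu_dM\iso M$. An \emph{isomorphism of pairs} $(M,\theta)\to(M',\theta')$ is an isomorphism $\phi\colon M\to M'$ with $\phi\circ\theta=\theta'\circ\nu_d\phi$.
\end{defn}

Stackification commutes with fibre products \cite[Tag~04Y1]{Stacks}, so $\X^S$ is the stackification of the following fibred category $\bbS$. The objects of $\bbS(R)$ are the Serre pairs over $R$. A morphism $(M,\theta)\to(M',\theta')$ is the class modulo $R^\times$ of a map $\phi$ which, for some $\lambda\in R^\times$, is an isomorphism of pairs
\[
\phi\colon(M,\lambda\theta)\longrightarrow(M',\theta').
\]
As $M$ is a faithful $R$-module, the class $[\phi]$ determines $\lambda$. We call $\lambda$ its \emph{multiplier}.

\section{Tilting in families}\label{sec:tilting}

In this section, we record two formal properties of the $R$-linear functor
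\[
F=\RG(\Y_R,-\otimes\calu)\colon\D^b(\Y_R)\longrightarrow\D^b(R\otimes_kA).
\]

\begin{lemma}\label{lem:tilt}
The functor $F$ is an equivalence, with inverse $-\Lot_A\calt$.
\end{lemma}
\begin{proof}
The functor $-\Lot_A\calt$ is left adjoint to $F$. The unit $M\to M\Lot_A\RG(\Y,\calt\otimes\calu)$ is an isomorphism, because $\RG(\Y,\calt\otimes\calu)=A$. So $F$ kills the cone of the counit, and it suffices to show that $FK=0$ implies $K=0$.

Let $K'$ be the pushforward of $K$ along the affine morphism $\Y_R\to\Y$. If $FK=0$, then $K'$ receives no non-zero map from a shift of $\calt$, and hence none from any object of $\D^b(\Y)$. If $K'$ were non-zero, a non-zero coherent subsheaf of its lowest cohomology sheaf would give such a map. Thus $K'=0$, and so $K=0$.
\end{proof}

\begin{lemma}\label{lem:sigma}
There is an isomorphism $\sigma\colon\nu_d\calu\iso\omega\otimes\calu$ of $\calo_{\Y}\otimes_kA$-modules. It induces a natural isomorphism
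\begin{equation}\label{eq:serre}
\nu_dFK=\RG(K\otimes\nu_d\calu)\iso F(\omega\otimes K),\qquad K\in\D^b(\Y_R).
\end{equation}
\end{lemma}
\begin{proof}
By duality, $\calu$ is a tilting bundle with endomorphism algebra $A^{op}$. So $\calu\Lot_A-\colon\D^b(A^{op})\to\D^b(\Y)$ is an equivalence and commutes with Serre functors. Evaluating at the left module $A$ gives $\calu\Lot_ADA\simeq\omega\otimes\calu[d]$. Hence $\nu_d\calu$ is a sheaf isomorphic to $\omega\otimes\calu$. The isomorphism is $A$-linear, by naturality with respect to the right multiplications $A\to A$.
\end{proof}

Twisting by a line bundle on the base does not change a point of $\X$. Hence $(\calu,\sigma)$ defines a morphism $u\colon\Y\to\X^S$, and our task is to show that $u$ is an isomorphism.

\section{The frame bundle of the canonical sheaf}\label{sec:frame}

In this section, we relate Serre pairs to sheaves on the frame bundle
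\[
p\colon P=\underline{\spec}_{\Y}\Big(\bigoplus_{i\in\Z}\omega^i\Big)\longrightarrow\Y .
\]
An $R$-point of $P$ is a pair $x=(y,s)$, where $y\in\Y(R)$ and $s\colon y^*\omega\iso R$. It determines a Serre pair
\[
\calu_x=\big(y^*\calu,\ (s\otimes1)\circ y^*\sigma\big),
\]
which represents the point $u(y)$ of $\X^S$.

\begin{lemma}\label{lem:scheme}
The stack $P$ is a scheme, and $q=\pi p\colon P\to Y$ is affine. In particular, $P$ is separated.
\end{lemma}
\begin{proof}
Take a chart (\ref{eq:chart}) on which $\omega_U$ has a generator $\eta$. By adjunction, $\omega_{\tilde U}$ is generated by the residue of $\eta\wedge dz/(z^n-f)$, which $\mu_n$ scales by a faithful character. So $q^{-1}(U)=[(\tilde U\times\Gm)/\mu_n]$, with $\mu_n$ acting freely on the second factor. The quotient of an affine scheme by a free action of a finite group is an affine scheme.
\end{proof}

We give the support of a coherent sheaf on $P_R$ the scheme structure defined by its annihilator.

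\begin{lemma}\label{lem:sheaves}
The functor $p_*$ is an equivalence from quasi-coherent sheaves $\calg$ on $P_R$ to quasi-coherent sheaves $\cale$ on $\Y_R$ equipped with an isomorphism $m\colon\omega\otimes\cale\iso\cale$. If $p_*\calg$ is coherent, then $\calg$ is coherent and its support is finite over $Y_R$.
\end{lemma}
\begin{proof}
Since $p$ is affine, quasi-coherent sheaves on $P_R$ are quasi-coherent modules over $\bigoplus_i\omega^i$. Locally this is a Laurent polynomial ring on a generator of $\omega$, so a module structure on $\cale$ amounts to an isomorphism $m$.

If $p_*\calg$ is coherent, then so is $q_*\calg$. Over an affine open $\spec C\subseteq Y_R$, the sheaf $\calg$ is therefore given by a module $N$ which is finite over $C$. The coordinate ring of its support embeds in $\End_CN$, so it is finite over $C$ too.
\end{proof}

When $p_*\calg$ is coherent, put $\Psi(\calg)=(Fp_*\calg,\theta)$, where $\theta$ is (\ref{eq:serre}) followed by $F(m)$. By Lemmas~\ref{lem:tilt} and~\ref{lem:sheaves} and the naturality of (\ref{eq:serre}), the functor $\Psi$ is fully faithful: maps $\calg\to\calg'$ correspond to maps $Fp_*\calg\to Fp_*\calg'$ compatible with $\theta$ and $\theta'$. For $x\in P(R)$, let $\calo_x$ be the structure sheaf of the graph of $x$, a closed subscheme of $P_R$.

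\begin{prop}\label{prop:points}
Let $x=(y,s)$ and $x'=(y',s')$ be $R$-points of $P$.
\begin{enumerate}
\item[(i)] For any invertible $R$-module $L$, we have $\Psi(L\otimes_R\calo_x)\simeq L\otimes_R\calu_x$.
\item[(ii)] Up to a unit of $R$, every isomorphism of pairs $\calu_x\to\calu_{x'}$ is induced by an isomorphism $y\to y'$ carrying $s$ to $s'$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The graph $g\colon\spec R\to\Y_R$ of $y$ is a finite morphism, so $p_*(L\otimes_R\calo_x)=g_*L$ is coherent. Its isomorphism $m\colon g_*(y^*\omega\otimes L)\to g_*L$ is given by $s$. The projection formula gives $\RG(g_*L\otimes V)=L\otimes_Ry^*V$, naturally in the vector bundle $V$. Under this identification, $Fg_*L$ is $L\otimes_Ry^*\calu$, the map (\ref{eq:serre}) is induced by $y^*\sigma$, and $F(m)$ is induced by $s$.

(ii) By (i) and full faithfulness, the isomorphism comes from an isomorphism $\calo_x\to\calo_{x'}$. Comparing annihilators shows that $x$ and $x'$ are the same point of the scheme $P$. In other words, some isomorphism $y\to y'$ carries $s$ to $s'$. The isomorphism of pairs which it induces differs from the given one by an automorphism of $\calo_x$, that is, by a unit.
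\end{proof}

\section{Every Serre pair comes from a point}\label{sec:main}

In this section, we assume hypothesis (a) or (b) of Theorem~\ref{thm:intro} and complete the proof. Let $(M,\theta)$ be a Serre pair over $R$, and put $K=M\Lot_A\calt$, so that $FK=M$. By Lemmas~\ref{lem:tilt} and~\ref{lem:sigma}, $\theta$ comes from an isomorphism $\omega\otimes K\iso K$. Taking cohomology sheaves and applying Lemma~\ref{lem:sheaves}, we obtain coherent sheaves $\calg^i$ on $P_R$ with
\[
H^i(K)=p_*\calg^i .
\]
The hypotheses (a) and (b) enter only through the next lemma.

\begin{lemma}\label{lem:finite}
The support $Z^i$ of $\calg^i$ is finite over $R$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sheaves}, $Z^i$ is finite over $Y_R$ and hence proper over $R$. So it suffices to show that $Z^i_\kappa$ is finite for every map from $R$ to an algebraically closed field $\kappa$.

(a) The line bundle $q^*\calh\simeq p^*\omega^e$ is trivial on $P$. It is also ample on $Z^i_\kappa$, which is finite over $Y_\kappa$. A proper scheme whose structure sheaf is ample is finite.

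(b) Put $K_\kappa=\kappa\Lot_RK=M_\kappa\Lot_A\calt$. By Nakayama's lemma, the support of $K$ meets $\Y_\kappa$ in the support of $K_\kappa$. Since $Z^i$ lies over the support of $K$, we need only show that $K_\kappa$ has finite support.

As $\coh\Y_\kappa$ is hereditary, $K_\kappa$ is the direct sum of its shifted cohomology sheaves, each of which is invariant under $\omega\otimes-$. Applying $F$ splits $M_\kappa$ into summands whose dimension vectors are Coxeter stable. By minimality only one is non-zero, so $K_\kappa$ is a shift of a single sheaf. Now the rank of $M_\kappa\Lot_A\calt$ depends only on the dimension vector $\vec d$ of $M_\kappa$. This is also the dimension vector of the image under $F$ of the skyscraper sheaf at a non-stacky point. Hence the sheaf has rank $0$, and its support is finite.
\end{proof}

\begin{prop}\label{prop:count}
Every Serre pair $(M,\theta)$ over $R$ is isomorphic to $L\otimes_R\calu_x$, for some $x\in P(R)$ and some invertible $R$-module $L$.
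\end{prop}
\begin{proof}
By Lemma~\ref{lem:finite}, $Z^i=\spec B^i$ for a finite $R$-algebra $B^i$, and $\calg^i$ is given by a finite faithful $B^i$-module $N^i$. The bundle $p^*\calu$ restricts to a projective $B^i$-module $V^i$ of constant rank $r$. By the projection formula,
\[
F(H^i(K))=\RG(P_R,\calg^i\otimes p^*\calu)=N^i\otimes_{B^i}V^i .
\]
Each of these complexes lies in degree $0$, so $H^i(FK)=N^i\otimes_{B^i}V^i$. For a prime $\pp\subset R$, the ring $B^i_\pp$ is semilocal, and so $V^i_\pp$ is free. Since $FK=M$, we obtain isomorphisms of $R_\pp$-modules
\[
(N^i_\pp)^{\oplus r}\simeq H^i(M)_\pp\simeq
\begin{cases}
R_\pp^{\oplus r}&\text{if } i=0,\\
0&\text{otherwise.}
\end{cases}
\]
Thus $\calg^i=0$ for $i\neq0$, which means that $K=p_*\calg^0$ and $(M,\theta)\simeq\Psi(\calg^0)$. Moreover each $N^0_\pp$ is projective of rank one, so $L=N^0$ is an invertible $R$-module.

The action of $B^0$ on $L$ gives an injective $R$-algebra map $B^0\to\End_RL=R$, whence $B^0=R$. So $Z^0$ is the graph of some $x\in P(R)$, and $\calg^0=L\otimes_R\calo_x$. Now apply Proposition~\ref{prop:points}(i).
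\end{proof}

It remains to divide by $\Gm$.

\begin{thm}\label{thm:main}
Under hypothesis {\rm(a)} or {\rm(b)}, the morphism $u\colon\Y\to\X^S$ defined by $(\calt^\vee,\sigma)$ is an isomorphism. Thus $\calt^\vee$ is the universal representation.
\end{thm}
\begin{proof}
Let $\Y'(R)$ be the groupoid whose objects are the pairs $(y,s)\in P(R)$, and whose morphisms $(y,s)\to(y',s')$ are all the isomorphisms $y\to y'$ in $\Y(R)$. Since $y^*\omega$ is always locally trivial, the stackification of $\Y'$ is $\Y$. The morphism $u$ is the stackification of the functor
\[
\Y'\longrightarrow\bbS,\qquad x\longmapsto\calu_x .
\]
This functor is locally essentially surjective by Proposition~\ref{prop:count}, because $L$ is locally trivial. It therefore suffices to show that it is fully faithful.

A morphism $\calu_{(y,s)}\to\calu_{(y',s')}$ in $\bbS(R)$ with multiplier $\lambda$ is the class of an isomorphism of pairs $\calu_{(y,\lambda s)}\to\calu_{(y',s')}$. By Proposition~\ref{prop:points}(ii), it is induced by an isomorphism $y\to y'$. So the functor is full.

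Any isomorphism $y\to y'$ carries $\lambda s$ to $s'$ for a unique unit $\lambda$, and this $\lambda$ is the multiplier of its image. Two isomorphisms with the same image are therefore both morphisms $(y,\lambda s)\to(y',s')$ in the groupoid $P(R)$. They coincide because $P$ is a scheme. So the functor is faithful.
\end{proof}

\begin{rem}
Hypothesis (a) served only to exclude complete curves from $P_\kappa$, and by spreading out it is enough to exclude them from $P$. So the theorem holds whenever $\omega$ is \emph{nowhere torsion} in the sense of Ito and Olander \cite{IO}, meaning that no finite morphism from a projective curve trivialises it.
\end{rem}

\begin{rem}
The argument also recovers the description of $\Y$ as the Serre stable moduli stack of skyscraper sheaves \cite[Theorem~1.2]{CL}. There $Y$ need not be projective. Serre pairs are replaced by pairs $(\cale,m)$ as in Lemma~\ref{lem:sheaves}, where $\cale$ is coherent and flat over $R$, its support is finite over $R$, and $\Gamma(\cale)$ is invertible. The sheaves $p_*(L\otimes_R\calo_x)$ are of this kind. Conversely, if $\cale=p_*\calg$ is of this kind, then the support of $\calg$ is finite over $R$ by Lemma~\ref{lem:sheaves}. Hence $\calg=L\otimes_R\calo_x$, by the last paragraph of the proof of Proposition~\ref{prop:count}. The proofs of Proposition~\ref{prop:points}(ii) and Theorem~\ref{thm:main} now apply with $p_*$ in place of $\Psi$.
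\end{rem}

\end{document}
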